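\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\dU}{\dot{\mathbf U}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\bb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\onel}{\mathbf 1_\lambda}
\newcommand{\WW}{\mathbb W}
\newcommand{\AAl}{\mathbb A_\lambda}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
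\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The trace of a categorified quantum group]
{A short proof that the trace of a categorified quantum group is the current algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Habiro, Lauda and Webster identified the trace of a categorified
quantum group of type ADE with the idempotented current algebra, by first
showing that the traces of cyclotomic KLR algebras are Weyl modules. We give a
simpler proof of both results. It runs in the opposite direction, uses neither
geometry nor the structure theory of Weyl modules, and works in every
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear category can be decategorified by its Grothendieck group, which records
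objects, or by its {\bf trace}, which records endomorphisms modulo the relation
$fg=gf$. For the categorified quantum group $\cU^*=\cU^*_Q(\g)$ of Khovanov,
Lauda and Rouquier, the Grothendieck group gives back the enveloping algebra of
$\g$. The trace also sees the dots on the strands, and a dot behaves like the
variable $t$ of the current algebra $\g[t]$.

Beliakova, Habiro, Lauda and Webster \cite{BHLW} made this precise in two
theorems. Let $\g$ be of type ADE and let $\kk$ be any field. As in \cite{BHLW},
the scalars $Q$ satisfy $t_{ji}=(-1)^{a_{ij}}t_{ij}$, and in positive
characteristic the current algebra is taken with divided powers. For a dominant
weight $\lambda$, let $\cU^{\lambda,*}$ and $\check\cU^{\lambda,*}$ be the
2-representations given by the cyclotomic and the deformed cyclotomic KLR
algebras.

\begin{itheorem}\label{thm:A}
As graded modules over the current algebra, $\Tr(\check\cU^{\lambda,*})$ is the
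global Weyl module $\WW(\lambda)$ and $\Tr(\cU^{\lambda,*})$ is the local Weyl
module $W(\lambda)$. The center of $\cU^{\lambda,*}$ is the dual of $W(\lambda)$.
\end{itheorem}

\begin{itheorem}\label{thm:B}
There is a canonical isomorphism of graded linear categories
\[
\rho\colon \dU_\kk(\g[t])\longrightarrow \Tr(\cU^*),
\]
which sends $x_i^+\otimes t^r$ and $x_i^-\otimes t^r$ to an upward and a downward
$i$-strand with $r$ dots. It is defined over $\Z$, and it induces the
isomorphisms of Theorem~\ref{thm:A}.
\end{itheorem}

The case $\g=\mathfrak{sl}_2$ of Theorem~\ref{thm:B} is due to Beliakova, Habiro,
Lauda and \v Zivkovi\'c \cite{BHLZ}, and $\rho$ was constructed in type A in
\cite{BGHL}. In \cite{BHLW}, the injectivity of $\rho$ is deduced from
Theorem~\ref{thm:A}. The local case of that theorem is proved by combining a
Frobenius form with the theorem of Kodera and Naoi \cite{KN} on the socle of
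$W(\lambda)$. The global case compares the generic fibers of the two sides, using
\cite{CFK,wKLR}. Shan, Varagnolo and Vasserot \cite{SVV} obtained
Theorem~\ref{thm:A} independently, by an argument that involves quiver varieties.
More recently Hu, Mathas, Shi and Webster \cite{HMSW} have used quiver varieties
to study the action of divided powers, and the center, over arbitrary fields.

We prove Theorem~\ref{thm:B} first. Once $\rho$ is constructed over $\Q$ and shown
to be surjective, three observations finish the argument.
\begin{enumerate}
\item To prove injectivity over $\Q$, there is no need to identify the trace of a
cyclotomic quotient. It is enough that it contains a nonzero highest weight
vector. The kernel of $\rho$ then kills all tensor products of evaluation modules
at distinct points, and so is zero.
\item The trace of the KLR algebra over $\Z$ has no torsion. Modulo the diagrams
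ending in an $i$-strand, its weight multiplicities over any field are invariant
under the reflection $s_i$, and every nonzero sum of positive roots is lowered by
some $s_i$.
\item The lemma that gives surjectivity also computes the image of the cyclotomic
ideal in the trace. This reduces Theorem~\ref{thm:A} to an identity between
$2\times2$ matrices.
\end{enumerate}
In characteristic zero, Theorem~\ref{thm:B} needs only (1). In characteristic $p$
the Lie algebra relations do not present the divided power algebra, so even the
existence of $\rho$ requires an argument, which (2) supplies.

Apart from standard facts about $\mathfrak{sl}_2$ and KLR algebras, we quote four
results, all of which also underlie \cite{BHLW}: Drinfeld's presentation,
Garland's basis, the Khovanov--Lauda spanning set, and the cyclotomic
categorification theorem. They are stated below. The Frobenius form enters only in
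the assertion about the center. We do not use the nondegeneracy of $\cU^*$, the
rank one theorem of \cite{BHLZ}, or any result proved in \cite{BHLW}.

Several steps adapt known arguments. Section~\ref{sec:hom} is a streamlined form
of the calculations in \cite{BHLZ,BGHL,BHLW,SVV}. Proposition~\ref{prop:tri} and
Lemma~\ref{lem:separate} have counterparts in \cite{BHLW} with similar proofs.
Filtering by the number of final $i$-strands, as in Lemma~\ref{lem:ideal}, is a
standard device \cite{CR,KL1}; related inductions for traces appear in
\cite{BHLW,SVV,HS}. The use of reflections in (2) is modeled on the proof of
Serre's presentation theorem \cite{Serre}. The identity in (3) is a form of
Garland's \cite{Gar}, which Chari and Pressley \cite{CP} applied to Weyl modules.

Sections \ref{sec:trace}--\ref{sec:cqg} fix notation and state the quoted results.
We construct $\rho$ over $\Q$ in Section~\ref{sec:hom}, prove surjectivity in
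Section~\ref{sec:surj}, and obtain the isomorphism of Theorem~\ref{thm:B} in
Section~\ref{sec:inj}. Theorem~\ref{thm:A} is deduced from it in
Sections \ref{sec:weyl} and~\ref{sec:center}.

\section{Traces}\label{sec:trace}

For a category $\mathcal C$ that is linear over a commutative ring, put
\[
\Tr(\mathcal C)=\Big(\bigoplus_x\End(x)\Big)\Big/\operatorname{Span}\{fg-gf\},
\]
and write $[f]$ for the class of $f$. The trace commutes with base change, and is
unaffected by adjoining direct sums and summands. For an ideal $J$ in an algebra
$B$ we have $\Tr(B/J)=\Tr(B)/[J]$, where $[J]$ is the image of $J$.

In a linear 2-category we write $\circ$ for horizontal composition and
juxtaposition for vertical composition. The traces of the hom categories form a
linear category with $[f][g]=[f\circ g]$. It acts on the traces of the categories
in any 2-representation.

\section{The current algebra}\label{sec:current}

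\subsection{Generators and relations}
Let $\g$ be split over $\Q$, with simple roots $\alpha_i$ $(i\in I)$ and Chevalley
generators $x_i^\pm,\xi_i$. Put $a_{ij}=(\alpha_i,\alpha_j)$ and
$\la i,\lambda\ra=(\alpha_i,\lambda)$. Write $x^\pm_{i,r}=x_i^\pm\otimes t^r$ and
$\xi_{i,r}=\xi_i\otimes t^r$; these elements have degree $2r$.

\begin{thm}[Drinfeld \cite{D}]\label{thm:drinfeld}
The algebra $\U=\U(\g[t])$ is generated by the $x^\pm_{i,r}$ and $\xi_{i,r}$
subject to
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\tag{C1}\label{C1}\\
[\xi_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s},\tag{C2}\label{C2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]=[x^\pm_{i,r},x^\pm_{j,s+1}],\tag{C3}\label{C3}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s},\tag{C4}\label{C4}\\
[x^\pm_{i,r},x^\pm_{j,s}]=0\ \ (a_{ij}=0),\qquad
[x^\pm_{i,r},[x^\pm_{i,r'},x^\pm_{j,s}]]=0\ \ (a_{ij}=-1).\tag{C5}\label{C5}
\end{gather}
\end{thm}

The idempotented form $\dU_\Q$ is the category whose objects are the integral
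weights, and whose morphisms out of $\lambda$ form the space
\[
\dU_\Q1_\lambda=\U\Big/\sum_i\U\,(\xi_{i,0}-\la i,\lambda\ra).
\]

\subsection{The integral form}
Let $\U_\Z\subset\U$ be the subring generated by the divided powers
$(x^\pm_{i,r})^{(k)}$, and let $\U_\Z^\pm$ be the subring generated by those of one
sign. These rings contain the divided powers of all root vectors
$x^\pm_\beta\otimes t^r$ of the relevant signs, because
\[
(x^\pm_{\beta+\alpha_i}\otimes t^r)^{(k)}
=\pm(\ad x^\pm_{i,0})^{(k)}\big((x^\pm_\beta\otimes t^r)^{(k)}\big)
\]
whenever $\beta$ and $\beta+\alpha_i$ are positive roots. Let $\dU_\Z1_\lambda$ be
the image of $\U_\Z$ in $\dU_\Q1_\lambda$. We set
$\dU_\kk=\dU_\kk(\g[t])=\dU_\Z\otimes\kk$ and $\U^\pm_\kk=\U_\Z^\pm\otimes\kk$.
Define
\[
\Lambda_i(z)=\sum_{r\ge0}\Lambda_{i,r}z^r
=\exp\Big(-\sum_{r>0}\xi_{i,r}z^r/r\Big),
\qquad \U^0_\Z=\Z[\Lambda_{i,r}\mid i\in I,\ r>0].
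\]

\begin{thm}[Garland {\cite[Thm.~5.8]{Gar}}; see also {\cite[\S1.3]{BMM}}]
\label{thm:garland}
For any ordering of the root vectors $x^\pm_\beta\otimes t^r$, the ordered
monomials in their divided powers form a basis of $\U^\pm_\Z$. The ring $\U_\Z^0$
is a polynomial subring of $\U_\Z$, and multiplication gives a bijection
$\U^-_\Z\otimes\U^+_\Z\otimes\U^0_\Z\to\dU_\Z1_\lambda$.
\end{thm}

Let $\Gamma_i=\bigoplus_k\Gamma_i^k\subset\U_\Z^-$ be generated by the divided
powers of the $x^-_{i,r}$ for one $i$, where $\Gamma_i^k$ has weight $-k\alpha_i$.
We identify $\Gamma_i^k$ with $\Sym_k=\Z[y_1,\dots,y_k]^{S_k}$, by matching
$\prod_r(x^-_{i,r})^{(k_r)}$ with the monomial symmetric polynomial that has $k_r$
exponents equal to $r$. The product $\Sym_k\otimes\Sym_l\to\Sym_{k+l}$ is then the
sum over shuffles, and
\begin{equation}\label{eq:exp}
\exp\big(x_i^-\otimes f(t)\big)=\sum_{k\ge0}f(y_1)\cdots f(y_k).
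\end{equation}

\subsection{Weyl modules}
For $\lambda$ dominant, put $m_i=\la i,\lambda\ra$. The {\bf global Weyl module}
$\WW(\lambda)$ is the $\dU_\kk$-module generated by a vector $w_\lambda$ of weight
$\lambda$, with relations
\[
(x^+_{i,r})^{(k)}w_\lambda=0\quad(k>0),\qquad
(x^-_{i,0})^{(k)}w_\lambda=0\quad(k>m_i).
\]
The {\bf local Weyl module} $W(\lambda)$ has the further relations
$\Lambda_{i,r}w_\lambda=0$ for $r>0$.

A module is {\bf integrable} if each vector is killed by $(x^\pm_{i,0})^{(k)}$ for
$k\gg0$. In any characteristic, the weight multiplicities of such a module are
invariant under the reflection $s_i$. The module $\WW(\lambda)$ is integrable,
since $\ad x^\pm_{i,0}$ is locally nilpotent on $\U$. Its weights are at most
$\lambda$, so
\begin{equation}\label{eq:vanish}
\WW(\lambda)_{\lambda-k\alpha_i}=0\qquad\text{for }k>m_i.
\end{equation}

\section{Categorified quantum groups}\label{sec:cqg}

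We use the cyclic 2-category $\cU^*$ of \cite{Cyc}, allowing 2-morphisms of all
degrees, and list what is needed about it. Rescaling cups, caps, and crossings of
differently labeled strands does not change $\cU^*$ up to isomorphism
\cite{Bru,Cyc}. We may therefore assume that the $t_{ij}$ and the bubble parameters
are $\pm1$. Then $\cU^*$ is obtained by base change from a 2-category $\cU^*_\Z$.

\subsection{KLR algebras}
The KLR algebra $R=\bigoplus_\nu R_\nu$ over $\Z$ is indexed by the sums $\nu$ of
simple roots \cite{KL1,Rou}. It is generated by idempotents $e(\ii)$, dots $y_a$
and crossings $\psi_a$, with strands numbered from the left. Dots slide through
crossings of differently labeled strands, and
\begin{align}
\psi_1y_1-y_2\psi_1=y_1\psi_1-\psi_1y_2&=1&&\text{on }e(ii),\label{eq:nil}\\
\psi_1^2&=t_{ij}(y_1-y_2)^{-a_{ij}}&&\text{on }e(ij),\ i\ne j,\label{eq:quad}\\
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2&=t_{ij}&&\text{on }e(iji),\ a_{ij}=-1.
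\label{eq:braid}
\end{align}
The algebra $R_\nu$ has a basis of elements $\psi_w\,y_1^{r_1}\cdots y_n^{r_n}e(\ii)$,
for any choice of reduced expressions of the permutations $w$. In particular, its
grading is bounded below and its graded pieces are finitely generated. The nilHecke
algebra $\NH_k=R_{k\alpha_i}$ is the matrix algebra
$\End_{\Sym_k}(\Z[y_1,\dots,y_k])$, with crossings acting by divided differences.

Placing diagrams side by side makes $\Tr(R)$ a ring. The algebra $R$ acts on the
words $\cE_\ii\onel$. It also acts on the words $\cF_\ii\onel$, after a change of
sign for crossings of equally labeled strands. So we have maps
\[
\iota^\pm\colon\Tr(R)\to\Tr(\cU_\Z^*)1_\lambda,
\]
given by upward and downward strands, which respect products.

\subsection{Cups, caps and bubbles}
For $i\neq j$, the sideways crossings between $\cE_i\cF_j\onel$ and
$\cF_j\cE_i\onel$ are mutually inverse and commute with dots.

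Now fix $i$ and $\lambda$, put $n=\la i,\lambda\ra$, and omit $i$ from the
notation. We denote the cups, caps and sideways crossings by
\[
\onel\xrightarrow{\eta}\cE\cF\onel\xrightarrow{\varepsilon}\onel,\qquad
\onel\xrightarrow{\eta'}\cF\cE\onel\xrightarrow{\varepsilon'}\onel,\qquad
\cE\cF\onel\xrightarrow{\sigma}\cF\cE\onel\xrightarrow{\sigma'}\cE\cF\onel,
\]
and the dots on the two strands by $y_\cE$ and $y_\cF$. Next to a cup or a cap
these dots agree, and we write $y$. The bubbles of degree $2k$ are
\[
\bb_k=\bb_{i,k}=\varepsilon'y^{-n-1+k}\eta',\qquad
\cc_k=\varepsilon y^{n-1+k}\eta,
\]
where a negative exponent indicates a fake bubble. They vanish for $k<0$, and they
satisfy $\bb_0=\pm1$ and $(\sum\bb_kz^k)(\sum\cc_kz^k)=1$. With all summation
indices nonnegative, we have
\begin{gather}
y_\cE\sigma-\sigma y_\cE=y_\cF\sigma-\sigma y_\cF=\eta'\varepsilon,
\label{eq:slide}\\
1_{\cE\cF}=-\sigma'\sigma+\sum_{p+q+k=n-1}y^p\eta\,\bb_k\,\varepsilon y^q,\qquad
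1_{\cF\cE}=-\sigma\sigma'+\sum_{p+q+l=-n-1}y^p\eta'\cc_l\,\varepsilon'y^q,
\label{eq:EF}\\
\varepsilon y^d\sigma'=-\sum_{p+l=d-n}\cc_l\,\varepsilon'y^p.\label{eq:curl}
\end{gather}
Here \eqref{eq:slide} is a rotation of \eqref{eq:nil}, and \eqref{eq:EF} is a
defining relation. For $d=0$, \eqref{eq:curl} is the curl relation; the general
case follows by sliding the dots out of the loop.

\begin{thm}[Khovanov--Lauda {\cite[Prop.~3.11]{KL3}}]\label{thm:span}
The endomorphisms of $\cF_\ii\cE_\jj\onel$ in $\cU_\Z^*$ are spanned by those that
factor through a shorter word, together with the composites $f^-\circ f^+\circ z$,
where $f^\pm$ come from $R$ and $z$ is a monomial in the $\bb_{i,k}$.
\end{thm}

This is the spanning set of \cite{KL3}, with each minimal diagram drawn so that its
caps lie below its cups. The straightening argument that proves it is valid over
$\Z$; see also \cite[Thm.~A]{Webunfurl}, of which we need only the spanning half.

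Over a field, the divided powers $\cE_i^{(k)}$ and $\cF_i^{(k)}$ satisfy the
relations of the integral form $\dU_\Z(\mathfrak{sl}_2)$ in the Grothendieck group
(\cite{Lau}, \cite[\S3.6]{KL3}). The classes of their identity 2-morphisms
therefore give a functor
\begin{equation}\label{eq:chern}
\dU_\kk(\mathfrak{sl}_2)\longrightarrow\Tr(\cU^*)
\end{equation}
with image in degree zero.

\subsection{Cyclotomic quotients}
For $\lambda$ dominant, put
\[
\AAl=\kk[q_{i,r}\mid i\in I,\ 1\le r\le m_i],\qquad
\phi_i(y)=y^{m_i}+q_{i,1}y^{m_i-1}+\dots+q_{i,m_i}.
\]
Let $\check R^\lambda$ be the quotient of $R\otimes\AAl$ by the ideal generated by
the elements $\phi_{i_n}(y_n)e(i_1\cdots i_n)$. Let $R^\lambda$ be its
specialization at $q_{i,r}=0$.

The 1-morphisms out of $\lambda$ in the Karoubi envelope of $\cU^*$ form a
2-representation. Its quotient by the subrepresentation generated by the
$\cE_i\onel$ is $\check\cU^{\lambda,*}$. Killing also the endomorphisms of $\onel$
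of positive degree gives $\cU^{\lambda,*}$.

\begin{thm}[{\cite[6.2]{KK}, \cite[4.25]{RouQH}, \cite[3.20, 3.25]{Web}}]
\label{thm:cyc}
Over any field, the words $\cF_\ii\onel$ generate $\check\cU^{\lambda,*}$ and
$\cU^{\lambda,*}$ under sums and summands. The action of $R$, together with
$q_{i,r}\mapsto\bb_{i,r}/\bb_{i,0}$, identifies the endomorphism algebras of their
sum with $\check R^\lambda$ and $R^\lambda$ respectively. The summands
$\check R^\lambda_\nu$ and $R^\lambda_\nu$ vanish unless $\lambda-\nu$ is a weight
of the simple $\g$-module $V(\lambda)$.
\end{thm}

Thus $\Tr(\check\cU^{\lambda,*})=\Tr(\check R^\lambda)$ and
$\Tr(\cU^{\lambda,*})=\Tr(R^\lambda)$ are graded $\Tr(\cU^*)$-modules. The action on
the first is $\AAl$-linear, and its $\lambda$-weight space is $\AAl$.

\section{The homomorphism over $\Q$}\label{sec:hom}

\begin{lem}\label{lem:nil}
The matrix traces $\Tr(\NH_k)\to\Sym_k$ give a ring isomorphism
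$\bigoplus_k\Tr(R_{k\alpha_i})\cong\Gamma_i$.
\end{lem}

\begin{proof}
They are bijective because $\NH_k$ is a matrix algebra over $\Sym_k$. An element of
$\NH_k\otimes\NH_l$ acts on $\Z[y_1,\dots,y_{k+l}]$ linearly over
$\Sym_k\otimes\Sym_l$. By transitivity of traces, its trace over $\Sym_{k+l}$ is the
sum over shuffles of its trace over $\Sym_k\otimes\Sym_l$.
\end{proof}

We use this lemma to identify $\bigoplus_k\Tr(R_{k\alpha_i})$ with $\Gamma_i$. Let
$x_{i,r}^{(k)}\in\Tr(R)$ be the class corresponding to $(y_1\cdots y_k)^r$, so that
$x_{i,r}=x_{i,r}^{(1)}$ is a strand with $r$ dots and
$x_{i,r}^k=k!\,x_{i,r}^{(k)}$. In $\Tr(\cU^*_\Z)$, put
\[
\sE_{i,r}=\iota^+(x_{i,r}),\qquad \sF_{i,r}=\iota^-(x_{i,r}),\qquad
\sH_{i,r}1_\lambda=\sum_{k+l=r}(\la i,\lambda\ra-k)\,[\bb_k\cc_l].
\]

\begin{lem}\label{lem:comm}
We have $[\sE_{i,r},\sF_{i,s}]=\sH_{i,r+s}$.
\end{lem}

\begin{proof}
The difference $y_\cE-y_\cF$ kills cups and caps, and by \eqref{eq:slide} it
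commutes with $\sigma$. So any polynomial $g$ in the two dots that is divisible by
$y_\cE-y_\cF$ commutes with $\sigma$, and \eqref{eq:EF} gives
\[
[g\,1_{\cE\cF}]=-[g\sigma'\sigma]=-[g\sigma\sigma']=[g\,1_{\cF\cE}].
\]
Hence the commutator depends only on $r+s$, and we may take $s=0$. By \eqref{eq:EF},
\[
[\sE_{i,r},\sF_{i,0}]1_\lambda=\big[(y_\cE^r\sigma-\sigma y_\cE^r)\sigma'\big]
+\sum_{k+l=r}\big(\max(n-k,0)-\max(-n-l,0)\big)[\bb_k\cc_l].
\]
By \eqref{eq:slide} and \eqref{eq:curl}, the first term is
\[
\sum_{d=0}^{r-1}\big[\varepsilon y^d\sigma'y^{r-1-d}\eta'\big]
=-\sum_{k+l=r}\#\{d\mid 0\le d<r,\ d\ge n+l\}\,[\bb_k\cc_l].
\]
If $n+l\le0$, the total coefficient of $[\bb_k\cc_l]$ is $n+l-r=n-k$. If $n+l>0$, it
is $\max(n-k,0)-\max(k-n,0)=n-k$.
\end{proof}

\begin{prop}\label{prop:rho}
There is a functor $\rho_\Q\colon\dU_\Q\to\Tr(\cU^*_\Q)$ sending $x^+_{i,r}$,
$x^-_{i,r}$ and $\xi_{i,r}$ to $\sE_{i,r}$, $\sF_{i,r}$ and $\sH_{i,r}$. It sends
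$\Lambda_{i,r}1_\lambda$ to $[\bb_{i,r}/\bb_{i,0}]$.
\end{prop}

\begin{proof}
We have $\sH_{i,0}1_\lambda=\la i,\lambda\ra1_\lambda$, and
$\sum_{r>0}\sH_{i,r}z^r=-z\,\bb'(z)/\bb(z)$ for $\bb(z)=\sum\bb_kz^k$. So the second
claim follows from the first, and it remains to check the relations of
Theorem~\ref{thm:drinfeld}.

Relation \eqref{C1} holds because bubbles commute. Relation \eqref{C4} is
Lemma~\ref{lem:comm} if $i=j$, and follows by conjugating with a sideways crossing
if $i\ne j$.

We check \eqref{C3} and \eqref{C5} in $\Tr(R)$. The $x_{i,r}$ with a fixed $i$
commute by Lemma~\ref{lem:nil}. For $i\neq j$ and a polynomial $f$ in the dots on
the two strands, we have $[f\psi_1^2e(ij)]=[f\psi_1^2e(ji)]$. By \eqref{eq:quad},
this says that $x_{i,r}$ and $x_{j,s}$ commute when $a_{ij}=0$, and it gives
\eqref{C3} when $a_{ij}=-1$. In the latter case, multiply \eqref{eq:braid} by
$y_2^s$, take classes, and move one crossing around the trace in each term:
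\begin{align*}
x_{i,0}\,x_{j,s}\,x_{i,0}
&=[y_1^s\psi_2(y_2-y_1)e(jii)]-[y_3^s\psi_1(y_2-y_3)e(iij)]\\
&=x_{j,s}\,x_{i,0}^{(2)}+x_{i,0}^{(2)}\,x_{j,s}.
\end{align*}
The last step uses that $\psi_1$, $\psi_1y_1$ and $\psi_1y_2$ have matrix traces
$0$, $1$ and $-1$ in $\NH_2$. Thus $[x_{i,0},[x_{i,0},x_{j,s}]]=0$. Since
$\ad x_{i,r}$ and $\ad x_{i,0}$ commute, \eqref{C3} now gives
\[
[x_{i,r},[x_{i,r'},x_{j,s}]]=[x_{i,0},[x_{i,0},x_{j,r+r'+s}]]=0.
\]

Finally, \eqref{C2} is clear for $r=0$, and the other relations reduce it to this
case. For $j\ne i$,
\[
[\sH_{i,r},\sE_{j,s}]=[[\sE_{i,r},\sE_{j,s}],\sF_{i,0}]
=[[\sE_{i,0},\sE_{j,r+s}],\sF_{i,0}]=[\sH_{i,0},\sE_{j,r+s}].
\]
For $j=i$, omitting the index $i$,
\[
[\sH_r,\sE_s]=[[\sE_0,\sF_r],\sE_s]=[[\sE_s,\sF_r],\sE_0]
=[[\sE_{r+s},\sF_0],\sE_0]=[\sH_0,\sE_{r+s}].
\]
The same computations apply to $\sF_{j,s}$.
\end{proof}

\section{Surjectivity}\label{sec:surj}

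The next lemma will be used three times. Fix $i\in I$, a commutative ring $A$ and a
polynomial $\phi\in A[y]$, and take all algebras with coefficients in $A$. Let $\nu$
have height $n$. Let $e_k\in R_\nu$ be the sum of the $e(\ii)$ over the words ending
in $k$ copies of $i$.

\begin{lem}\label{lem:ideal}
Let $J\subset R_\nu$ be the ideal generated by $\phi(y_n)e_1$, and let
$K_k\subset\NH_k$ be the ideal generated by $\phi(y_k)$. Then
\[
[J]=\sum_{k\ge1}\Tr(R_{\nu-k\alpha_i})\cdot[K_k].
\]
\end{lem}

\begin{proof}
The right side is clearly contained in the left. Let $T_k$ be the span of the classes
$[(1\otimes x)f]$ with $x\in K_k$ and $f\in e_kR_\nu e_k$. Then $[J]=T_1$, and
$T_k=0$ for $k>n$. So it suffices to show that
\[
T_k\subset\Tr(R_{\nu-k\alpha_i})\cdot[K_k]+T_{k+1}.
\]

Put $P=R_{\nu-k\alpha_i}\otimes\NH_k$. Sorting the basis of $R_\nu$ by double cosets
of $S_{n-k}\times S_k$ gives
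\[
e_kR_\nu e_k=P+\sum_{m\ge1}P\,\tau_m\,P.
\]
Here $\tau_m\in e_kR_\nu e_k$ crosses the last $m$ strands of the first block with
the first $m$ strands of the second. Each of these $2m$ strands has an end in the
second block, so is labeled $i$. Hence $\tau_m=e_{k+1}\tau_me_{k+1}$.

The elements $f\in P$ contribute to $\Tr(R_{\nu-k\alpha_i})\cdot[K_k]$. If
$f\in P\tau_mP$, move the right factor around the trace. This writes
$[(1\otimes x)f]$ as a sum of classes $[(1\otimes x')(p\otimes1)\tau_m]$ with
$x'\in K_k$. Since $e_{k+1}$ commutes with $1\otimes x'$, such a class equals
\[
\big[(1\otimes x')e_{k+1}\cdot e_{k+1}(p\otimes 1)\tau_me_{k+1}\big].
\]
It lies in $T_{k+1}$, because adding an $i$-strand on the left maps $K_k$ into
$K_{k+1}$.
\end{proof}

\begin{prop}\label{prop:tri}
The ring $\Tr(R)$ is generated by the $x_{i,r}^{(k)}$. The group
$\Tr(\cU^*_\Z)1_\lambda$ is spanned by the products $\iota^-(a)\,\iota^+(a')\,[z]$,
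where $a,a'\in\Tr(R)$ and $z$ is a monomial in the $\bb_{i,k}$. In particular,
$\rho_\Q$ is surjective.
\end{prop}

\begin{proof}
Take $\phi=1$ in Lemma~\ref{lem:ideal}. Every nonempty word ends in some letter, so
$\Tr(R_\nu)=\sum_{i,\,k\ge1}\Tr(R_{\nu-k\alpha_i})\Gamma_i^k$ for $\nu\neq0$. The
first claim follows by induction.

For the second, let $f$ be an endomorphism of a word $Y$. We induct on the length of
$Y$, and then on the number of pairs in which an $\cE$ stands to the left of an
$\cF$. If $f$ factors through an earlier word, then $[f]$ is the class of an
endomorphism of that word, and we are done. If $Y$ contains $\cE_i\cF_j$, then
$1_Y$, and hence $f$, is a sum of morphisms factoring through earlier words, by
\eqref{eq:EF} or the invertibility of sideways crossings. Otherwise
$Y=\cF_\ii\cE_\jj\onel$, and Theorem~\ref{thm:span} applies.

The last claim now follows from Proposition~\ref{prop:rho}.
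\end{proof}

\section{Injectivity}\label{sec:inj}

\subsection{Characteristic zero}
Evaluation at $t=1,\dots,N$ is a surjection from $\g[t]$ onto
$\mathfrak s=\g^{\oplus N}$. So every simple module
$V(\lambda_1)\boxtimes\dots\boxtimes V(\lambda_N)$ over $\mathfrak s$ is a simple
$\g[t]$-module.

\begin{lem}\label{lem:separate}
Every nonzero $u\in\dU_\Q1_\mu$ acts nontrivially on one of these modules.
\end{lem}

\begin{proof}
Take $N$ larger than every exponent of $t$ in a PBW expression for $u$. Evaluation is
bijective on polynomials of degree less than $N$. By the PBW theorem, $u$ therefore
has nonzero image in
\[
\U(\mathfrak s)\Big/\sum_i\U(\mathfrak s)(\xi_{i,0}-\la i,\mu\ra)
\cong\U(\mathfrak n_{\mathfrak s}^-)\otimes\U(\mathfrak n_{\mathfrak s}^+)\otimes\Q[H],
\]
where $H$ is the affine space of weights $(\mu_1,\dots,\mu_N)$ with sum $\mu$.
Integral weights are Zariski dense in $H$. At one of them, say $\boldsymbol\mu$, the
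element $u$ specializes to a nonzero sum $\sum_bu_b^-u_b^+$. We may take the $u_b^+$
to be linearly independent weight vectors and the $u_b^-$ to be nonzero.

Choose dominant weights $\kappa,\kappa'$ of $\mathfrak s$ with
$\kappa-\kappa'=\boldsymbol\mu$. Let $v\in V(\kappa)$ be a highest and
$v'\in V(\kappa')^*$ a lowest weight vector. Let $h$ be the greatest height of any
$u_b^+$. The component of $u(v\otimes v')$ whose second factor lies at height $h$
above $v'$ is $\sum u_b^-v\otimes u_b^+v'$, summed over the $u_b^+$ of height $h$.
For $\kappa,\kappa'\gg0$, the vectors $u_b^-v$ are nonzero and the $u_b^+v'$ are
independent, so this component is nonzero. Hence $u$ acts nontrivially on a simple
summand of $V(\kappa)\otimes V(\kappa')^*$.
\end{proof}

\begin{thm}\label{thm:Q}
The functor $\rho_\Q$ is an isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:tri} and Lemma~\ref{lem:separate}, it suffices to show that
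$\ker\rho_\Q$ kills $L=V(\lambda_1)\boxtimes\dots\boxtimes V(\lambda_N)$. This simple
module has highest weight $\lambda=\sum_a\lambda_a$. The series $\Lambda_i(z)$ acts
on its highest weight vector by
\[
\prod_{a=1}^N(1-az)^{\la i,\lambda_a\ra},
\]
which is a polynomial of degree $m_i$. Let $\chi\colon\AAl\to\Q$ send $q_{i,r}$ to
the coefficient of $z^r$.

Through $\rho_\Q$, the space $\Tr(\check R^\lambda)\otimes_{\AAl}\Q_\chi$ is a
$\dU_\Q$-module, and it is killed by $\ker\rho_\Q$. The class of the empty diagram is
a nonzero highest weight vector in it. By Proposition~\ref{prop:rho}, the
$\Lambda_i(z)$, and hence the $\xi_{i,r}$, act on this vector as they do on the
highest weight vector of $L$. So the submodule it generates has $L$ as a quotient.
\end{proof}

This proves the isomorphism of Theorem~\ref{thm:B} in characteristic zero.

\subsection{The integral form}
Let $\theta\colon\Tr(\cU^*_\Z)\to\Tr(\cU_\Q^*)\cong\dU_\Q$ be the natural functor,
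and put $M=\Tr(R)=\bigoplus_\nu M_\nu$. By Proposition~\ref{prop:tri},
$\theta\iota^-$ gives a surjective graded ring homomorphism
\[
\pi\colon M\to\U^-_\Z,\qquad x_{i,r}^{(k)}\mapsto(x^-_{i,r})^{(k)}.
\]
For $i\in I$, let $\Gamma_i^{>0}=\bigoplus_{k\geq1}\Gamma_i^k$, and put
\[
M^i=M/M\Gamma_i^{>0},\qquad N^i=\U_\Z^-/\U^-_\Z\Gamma_i^{>0}.
\]
We write $N^i_\nu$ for the part of weight $-\nu$. If $\nu$ is not a sum of simple
roots, then $M^i_\nu=N^i_\nu=0$.

Apply Theorem~\ref{thm:garland} with the root $\alpha_i$ placed last. It shows that
$N^i$ has as a basis the set $B^i$ of ordered monomials in the divided powers of the
$x_\beta^-\otimes t^r$ with $\beta\ne\alpha_i$. Since $s_i$ permutes these roots,
$N^i_\nu$ and $N^i_{s_i\nu}$ have the same graded rank. The same symmetry holds
for $M^i$.

\begin{lem}\label{lem:reflect}
For every field $\kk$, the spaces $M^i_\nu\otimes\kk$ and $M^i_{s_i\nu}\otimes\kk$
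have the same graded dimension.
\end{lem}

\begin{proof}
Fix a degree $d$. Let $\lambda$ have $m_i=0$ and $m_j=m$ for $j\neq i$. Then
$R^\lambda_\nu$ is obtained from $R_\nu\otimes\kk$ by killing $e_1$ and $y_n^m$.
Since the grading of $R_\nu$ is bounded below, the ideal generated by $y_n^m$
vanishes in degree $d$ when $m$ is large. Lemma~\ref{lem:ideal} with $\phi=1$ then
shows that $\Tr(R^\lambda_\nu)$ and $M^i_\nu\otimes\kk$ agree in degree $d$. For $m$
large, the same is true with $s_i\nu$ in place of $\nu$.

By \eqref{eq:chern} and Theorem~\ref{thm:cyc}, the degree $d$ part of
$\Tr(R^\lambda)$ is an integrable module over the $i$th copy of
$\dU_\kk(\mathfrak{sl}_2)$. Its weight spaces for $\lambda-\nu$ and
$s_i(\lambda-\nu)=\lambda-s_i\nu$ therefore have the same dimension.
\end{proof}

\begin{prop}\label{prop:half}
The map $\pi\colon\Tr(R)\to\U_\Z^-$ is an isomorphism.
\end{prop}

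\begin{proof}
We show that $\pi$ is injective on $M_\nu$ by induction on the height of $\nu$. The
case $\nu=0$ is trivial. Otherwise $(\nu,\nu)>0$, so $\la i,\nu\ra>0$ for some $i$.
Then $s_i\nu$ has smaller height, and $M^i_{s_i\nu}\cong N^i_{s_i\nu}$ by induction.

By Lemma~\ref{lem:reflect}, $M^i_\nu\otimes\kk$ and $N^i_\nu\otimes\kk$ thus have the
same graded dimension for every field $\kk$. The surjection $M^i_\nu\to N^i_\nu$
splits, as its target is free. Its kernel is finitely generated in each degree and
vanishes after tensoring with any field, so it is zero. Hence
\[
M_\nu\cap\ker\pi\ \subset\ \sum_{k\ge1}M_{\nu-k\alpha_i}\Gamma_i^k.
\]
By induction, $\pi$ is bijective on each $M_{\nu-k\alpha_i}$. So the right side is
spanned by products $\pi^{-1}(b)\gamma$, where $b\in B^i$ has smaller height than
$\nu$ and $\gamma$ belongs to the monomial basis of $\Gamma_i^{>0}$. Their images
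$b\gamma$ are distinct elements of Garland's basis. Therefore $\pi$ is injective on
the right side, and $M_\nu\cap\ker\pi=0$.
\end{proof}

\begin{thm}\label{thm:Z}
The functor $\theta$ is an isomorphism from $\Tr(\cU_\Z^*)$ onto $\dU_\Z$. Its
inverse gives, by base change, an isomorphism $\rho\colon\dU_\kk\to\Tr(\cU^*)$ for
every field $\kk$.
\end{thm}

\begin{proof}
Identify $\U_\Z^+$ with $\U_\Z^-$ by $x^+_{i,r}\mapsto x^-_{i,r}$. The maps
$\iota^-\pi^{-1}$, $\iota^+\pi^{-1}$ and
$\Lambda_{i,r}\mapsto[\bb_{i,r}/\bb_{i,0}]$ then define a map
\[
\U_\Z^-\otimes\U_\Z^+\otimes\U^0_\Z\longrightarrow\Tr(\cU^*_\Z)1_\lambda.
\]
It is surjective by Proposition~\ref{prop:tri}. Its composite with $\theta$ is
multiplication, which is a bijection onto $\dU_\Z1_\lambda$ by
Theorem~\ref{thm:garland}. So both maps are bijective.
\end{proof}

\section{Traces of cyclotomic quotients}\label{sec:weyl}

Fix a field $\kk$ and a dominant weight $\lambda$. By Theorem~\ref{thm:cyc}, the
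class of the empty diagram in $\Tr(\check R^\lambda)$ satisfies the relations of
$w_\lambda$. So $\rho$ induces a homomorphism of graded modules
\[
\rho_\lambda\colon\WW(\lambda)\to\Tr(\check R^\lambda),\qquad
uw_\lambda\mapsto\rho(u)[1].
\]
To invert it, we need one family of relations in $\WW(\lambda)$. Fix $i$, and define
$g_{k,j}\in\Sym_k\otimes\U_\Z^0$ by
\[
\sum_{j\ge0}g_{k,j}z^j=\frac{\Lambda_i(z)}{(1-y_1z)\cdots(1-y_kz)}.
\]
We let the ring $\Sym_k\otimes\U^0_\Z$ act on vectors through the multiplication map
$\Gamma_i^k\otimes\U_\Z^0\to\U_\Z$.

\begin{lem}\label{lem:garland}
If $k+j>m_i$, then $(fg_{k,j})\,v=0$ for all $f\in\Sym_k$ and
$v\in\WW(\lambda)_\lambda$.
\end{lem}

\begin{proof}
In $\mathrm{SL}_2$ we have
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b/c&1\end{pmatrix}
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}
\begin{pmatrix}1&a/c\\0&1\end{pmatrix},\qquad c=1+ab.
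\]
Let $u,s,p_1,\dots,p_N$ be formal variables, and put $p(t)=1+p_1t+\dots+p_Nt^N$. Take
$a=-st/p(t)$ and $b=up(t)$, so that $c=1-ust$. By the Baker--Campbell--Hausdorff
formula, the matrix identity lifts to an identity of formal power series
\[
\exp(x_i^+\otimes a)\exp(x_i^-\otimes b)
=\exp(x_i^-\otimes b/c)\;\Lambda_i(us)\;\exp(x_i^+\otimes a/c).
\]
Every factor has coefficients in $\U_\Z$, so we may apply both sides to $v$. The last
factor on the right fixes $v$.

Compare the coefficients of $u^{k+j}s^j$. On the left, $v$ is first sent to the weight
space $\lambda-(k+j)\alpha_i$, which is zero by \eqref{eq:vanish}. On the right,
\eqref{eq:exp} gives $\big(p(y_1)\cdots p(y_k)\,g_{k,j}\big)v$. As $N$ varies, the
coefficients of $p(y_1)\cdots p(y_k)$ with respect to $p_1,\dots,p_N$ run through all
monomial symmetric polynomials.
\end{proof}

\begin{thm}\label{thm:weyl}
The map $\rho_\lambda$ is an isomorphism, and it induces an isomorphism
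$W(\lambda)\cong\Tr(R^\lambda)$.
\end{thm}

\begin{proof}
Taking $k=0$ in Lemma~\ref{lem:garland} shows that $\Lambda_{i,r}$ kills
$\WW(\lambda)_\lambda$ for $r>m_i$. So $\U^0_\Z$ acts on this weight space through
$\AAl$, with $\Lambda_{i,r}\mapsto q_{i,r}$. By Proposition~\ref{prop:half} and
Theorem~\ref{thm:garland}, we obtain a surjection
\[
\omega\colon\Tr(R\otimes\AAl)=\U_\kk^-\otimes\AAl\longrightarrow\WW(\lambda),\qquad
a\otimes z\mapsto azw_\lambda.
\]
The composite $\rho_\lambda\omega$ is the quotient map onto $\Tr(\check R^\lambda)$.
By Lemma~\ref{lem:ideal}, its kernel is $\sum_{i,k}\U^-_\kk\cdot[K_{i,k}]$, where
$K_{i,k}\subset\NH_k\otimes\AAl$ is the ideal generated by $\phi_i(y_k)$. It remains
to show that $\omega$ kills $[K_{i,k}]$.

Let $I_k\subset\Sym_k\otimes\AAl$ be the ideal generated by the $g_{k,j}$ with
$k+j>m_i$. By Lemma~\ref{lem:garland}, $\omega(I_k)=0$. The expansion
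\[
\frac{\phi_i(z)}{(z-y_1)\cdots(z-y_k)}=\sum_{j\ge0}g_{k,j}\,z^{m_i-k-j}
\]
shows that $\phi_i(z)$ is divisible by $(z-y_1)\cdots(z-y_k)$ modulo $I_k$. Setting
$z=y_k$ gives $\phi_i(y_k)\in I_k\NH_k$. Since $I_k$ is central, $K_{i,k}$ consists of
matrices with entries in $I_k$, and so $[K_{i,k}]\subset I_k$. Thus $\rho_\lambda$ is
an isomorphism.

On both sides, the local version is the quotient by the submodule generated by the
positive degree part of the $\lambda$-weight space $\AAl$. This gives the second claim.
\end{proof}

\section{Centers}\label{sec:center}

The passage from traces to centers is the one in \cite{BHLW,SVV}; we include it to
complete the proof. Since $\cU^*$ is cyclic, $\Tr(\cU^*)$ acts on the center of any
2-representation. The class of an endomorphism $g$ acts on a central element by
encircling it with the closure of $g$.

Closing up a diagram in $R^\lambda$, with the region $\lambda$ on the outside, gives a
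linear form $\tr_\lambda\colon R^\lambda\to\kk$. By \cite[Thm.~3.18, Rem.~3.19]{Web},
this form makes $R^\lambda$ a symmetric Frobenius algebra. In such an algebra the
center is the orthogonal complement of the span of the commutators. So
$\la z,[f]\ra=\tr_\lambda(zf)$ is a perfect pairing between $Z(R^\lambda)$ and
$\Tr(R^\lambda)$.

Let $g$ be a 2-endomorphism in $\cU^*$, and let $g^*$ be its rotation by $180^\circ$.
In the diagram for $\la z,[g\circ f]\ra$, the strands of $g$ encircle $z$. Sliding $g$
around these strands gives
\[
\la z,[g][f]\ra=\la[g^*]\,z,[f]\ra.
\]
Rotation exchanges $\sE_{i,r}$ and $\sF_{i,r}$, so by Theorem~\ref{thm:Z} it induces
the anti-involution $x^\pm_{i,r}\mapsto x^\mp_{i,r}$ of the current algebra. By
Theorem~\ref{thm:weyl}, the center $Z(\cU^{\lambda,*})=Z(R^\lambda)$ is therefore the
contragredient dual of $W(\lambda)$. Together with Theorems \ref{thm:Z}
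and~\ref{thm:weyl}, this proves Theorems \ref{thm:A} and~\ref{thm:B}.\qed

\end{document}
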